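\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\def\tT{\theta_{\text{\tiny T}}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_L^d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large The Kirkwood--Monroe Theory of Freezing in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:}
We compare a classical gas in $\R^d$, with an arbitrary repulsive pair potential, to the Kirkwood--Monroe (or McKean--Vlasov) functional built from its Mayer function. In natural units, at activity $\lambda\ge1$, the two pressures differ by at most $4\lambda^2e^{-d/20}$. This holds in every volume, at every temperature and in every phase, with no scaling of the interaction. The Gibbs state is described by a random, nearly optimal solution of the Kirkwood--Monroe equation. It follows that, as $d\to\infty$, a repulsive gas freezes at bounded reduced density if and only if the Fourier transform of its Mayer function keeps a negative part. Hard $\ell_q$ balls do so exactly when $q>2$. For parallel hard cubes the limiting pressure exists and is singular at a packing fraction between $1.9\cdot2^{-d}$ and $4.61\cdot2^{-d}$, so the transition predicted by Kirkpatrick does occur. For hard polydiscs it occurs strictly before the point of linear instability.
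}
\end{quote}

\section{Introduction}

In 1941 Kirkwood and Monroe \cite{KM} proposed to explain freezing by the non--constant solutions of an equation of the form
\begin{equation}\label{KM}
\rho(x)=\lambda\, e^{-[f\star\rho](x)} .
\end{equation}
Here $\rho$ is the particle density, $\lambda$ is the activity and $\star$ is convolution. Eq.(\ref{KM}) is the Euler--Lagrange equation of
\begin{equation}\label{G}
\cG(\rho)=\int_\Lambda\rho\Big(1+\log\frac\lambda\rho\Big)dx-\frac12\int_{\Lambda\times\Lambda}f(x-y)\rho(x)\rho(y)\,dxdy ,
\end{equation}
and on a torus its solutions are the steady states of the McKean--Vlasov equation $\rho_t=\Delta\rho+\nabla\cdot(\rho\nabla f\star\rho)$. The functional has a phase transition if and only if $\hat f$ is somewhere negative \cite{GP}. Chayes and Panferov \cite{CP} showed that for isotropic $f$ on a large torus, $d\ge2$, the transition is discontinuous and precedes the linear instability. They also showed that the transition point has a limit in infinite volume.

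The object that Eq.(\ref{G}) is meant to approximate is the logarithm of the partition function of a gas with a pair potential $V$,
\begin{equation}\label{Z}
Z=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\Lambda^n}\prod_{i<j}\big(1-f(x_i-x_j)\big)\,dx_1\cdots dx_n,\qquad f=1-e^{-\beta V}.
\end{equation}
We ask when the transition of the functional is a property of the gas. The following is known.

$\bullet$ The functional becomes exact for very weak interactions of very long range. This is the van der Waals limit of \cite{LP} and \cite{GP}. It does not cover freezing caused by hard cores.

$\bullet$ Physicists have long held that Eq.(\ref{G}) is also exact as $d\to\infty$, with no scaling of $V$ \cite{FRW}, \cite{FP}, \cite{PZ}. The argument compares the terms of the virial series, which is not known to converge at the relevant densities. On this basis Kirkpatrick \cite{K} predicted that parallel hard cubes order at a packing fraction of order $2^{-d}$.

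$\bullet$ In the fluid phase there are rigorous results. With $\int f=1$, a repulsive gas has an analytic pressure for $\lambda<e$ \cite{MP}. In \cite{GJ}, uniqueness and analyticity are proved up to a spectral threshold, which for hard spheres reaches packing fractions of order $d\,2^{-d}$.

$\bullet$ The closest work is that of Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS1}, \cite{JPPS2}. They treat independent sets in tree--like hypergraphs of large degree, in the critical regime. The second paper identifies the leading order of the free energy with the maximum of the Bethe functional, which for graphs is a discrete form of Eq.(\ref{G}). For hard cores and fixed $\lambda$, the qualitative form of our formula for the pressure is the continuum counterpart of that theorem.

\vspace{.125cm}
What we add to the last item is an explicit error, for any repulsive interaction, that is polynomial in $\lambda$ and in a single integral of $f$. That integral turns out to be exponentially small in $d$ for {\it every} potential. So no hypothesis on $V$ remains beyond repulsion, and $\lambda$ may be exponentially large.

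\subsection{Assumptions and Notation}

The potential $V:\R^d\to[0,\infty]$ is even and measurable, and its {\it Mayer function} $f$ has a finite, non--zero integral. We choose the unit of length so that
\begin{equation}\label{norm}
0\le f\le1,\qquad\int_{\R^d}f\,dx=1 .
\end{equation}
For hard translates of a symmetric convex body, $f$ is the indicator of the body dilated by two, and density $\theta$ means packing fraction $\theta\,2^{-d}$. We always take $\lambda\ge1$. The region $\Lambda$ is a bounded Borel set or the torus $\T$ of side $L$. When the torus is used, and in particular from $\S$2.5 on, we assume that $f(x)=0$ for $|x|>R$ and that $L>4R$. No estimate depends on $R$.

In $\S\S$2.1--2.4 only the following is used. The set $\Lambda$ is a standard Borel space with a measure $dx$ of finite mass $|\Lambda|$. The kernel $f(x,y)\in[0,1]$ is symmetric, and $\int f(x,y)dy\le1$ for all $x$. We also write $f$ for the associated operator on $L^2(\Lambda)$. It is self--adjoint and Hilbert--Schmidt, and has norm at most one. The symbols $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\Lambda)$. The small parameter is any number $\tau\in(0,1]$ such that
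\begin{equation}\label{tau}
\operatorname{tr}f^4=\int_{\Lambda^4}f(x_1,x_2)f(x_2,x_3)f(x_3,x_4)f(x_4,x_1)\,dx_1\cdots dx_4\le\tau^5|\Lambda| .
\end{equation}

A {\it profile} is a bounded measurable function $\rho\ge0$, and $\mathscr B$ is the set of profiles with $\rho\le\lambda$. We write $\cG(\rho)=\cS(\rho)-\frac12\ip\rho{f\rho}$, and $G$ for the supremum of $\cG$ over all profiles. The constant solution $\theta=\theta(\lambda)$ of Eq.(\ref{KM}), and its pressure $p_0$, are given by
\begin{equation}\label{p0}
\theta e^\theta=\lambda,\qquad p_0(\lambda)=\theta+\tfrac12\theta^2 .
\end{equation}
Finally, $\hat f(k)=\int f(x)\cos(k\cdot x)dx$ and $r=r(f)=-\inf\hat f\in[0,1]$. The point of linear instability is $\theta^\sharp=1/r$.

\subsection{Summary of Results}

Section 2 compares the gas with the functional. In $\S$2.1 we construct maximizers, and in $\S$2.2 we write the gas as a process in which particles are born one at a time. Upper and lower bounds on $\log Z$ follow in $\S$2.3 and $\S$2.4. They give the principal result, Theorem \ref{MAIN} together with Corollary \ref{DIM}: for every repulsive potential and every region,
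$$
|\log Z-G|\le4\lambda^2e^{-d/20}\,|\Lambda| .
$$
The error per unit volume tends to zero uniformly for $\lambda\le e^{d/41}$. The same theorem shows that the particles follow a random profile which nearly maximizes $\cG$ and nearly solves Eq.(\ref{KM}). In $\S$2.5 we interpret for the gas the transition point $\tT$ of \cite{CP}. Below it the gas is uniform. Above it, as soon as the gain in pressure exceeds an exponentially small amount, the structure factor has a peak of exponential height.

Section 3 takes $d\to\infty$. A necessary and sufficient condition for freezing at bounded density is given in $\S$3.1. In $\S$3.2 it is shown to fail for isotropic potentials and for hard $\ell_q$ balls with $q\le2$. In $\S$3.3 it is verified for $q>2$, for cubes and for polydiscs.

Two limitations should be stated. The singularities we obtain belong to the limit $d\to\infty$, just as those of \cite{LP} belong to the van der Waals limit. We do not prove a singularity in any fixed dimension. Also, Kirkpatrick predicted that cubes freeze continuously, at $\theta^\sharp$. We prove that they freeze at or before $\theta^\sharp$, and we leave open the exact location and the order.

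\section{The Gas and the Functional}

\subsection{Maximizing profiles}

\begin{lemma}\label{MAX}
The supremum $G$ is attained in $\mathscr B$, and $0\le G\le\lambda|\Lambda|$. For every $\rho\in\mathscr B$,
\begin{equation}\label{near}
\|\rho-\lambda e^{-f\rho}\|^2\le8\lambda^2\,[G-\cG(\rho)] .
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto s(1+\log(\lambda/s))$ is concave, is non--negative on $[0,\lambda]$, and takes its largest value $\lambda$ at $s=\lambda$. Since $f\ge0$, replacing $\rho$ by $\min(\rho,\lambda)$ does not decrease $\cG$, and the bounds on $G$ follow. The set $\mathscr B$ is weakly compact in $L^2$. On it, $\cS$ is weakly upper semicontinuous by concavity, and $\ip\rho{f\rho}$ is weakly continuous because $f$ is compact. So a maximizer exists.

Now fix $\rho\in\mathscr B$ and put $\sigma=\lambda e^{-f\rho}\in\mathscr B$ and $\delta=\sigma-\rho$. The concave functional $\mathcal L(\nu)=\cS(\nu)-\ip\nu{f\rho}$ is stationary at $\sigma$, and its integrand has second derivative at most $-1/\lambda$ on $(0,\lambda]$. Hence $\mathcal L(\sigma)-\mathcal L(\rho)\ge\|\delta\|^2/2\lambda$. For $0\le s\le1$,
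$$
\cG(\rho+s\delta)-\cG(\rho)=\mathcal L(\rho+s\delta)-\mathcal L(\rho)-\frac{s^2}2\ip\delta{f\delta}\ge\Big(\frac s{2\lambda}-\frac{s^2}2\Big)\|\delta\|^2 .
$$
Take $s=1/2\lambda$.
\end{proof}

\subsection{The gas as a birth process}

For a finite configuration $Y$, let $w(Y)$ be the product of $1-f(x,y)$ over its pairs. Give each particle of the gas an independent birth time, uniform in $[0,1]$. The resulting point process $X$ on $\Lambda\times[0,1]$ has a law $\mathbb P$ with
$$
\frac{d\mathbb P}{d\mathbb Q}=e^{\lambda|\Lambda|}\,\frac{w(X)}Z ,
$$
where $\mathbb Q$ is the Poisson process of intensity $\lambda\,dxdt$. Let $X_t$ be the configuration of particles born strictly before $t$, and let $\mathscr F_t$ be generated by these particles and their birth times. Put
$$
W_t(x)=\prod_{y\in X_t}\big(1-f(x,y)\big),\qquad\text{so that}\qquad w(X)=\prod_{(x,t)\in X}W_t(x).
$$
For hard particles, $W_t$ is the indicator of the room still available at time $t$.

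We use three standard facts about point processes \cite{J}, \cite{LB}. Let $a_t(x)\ge0$ be bounded and predictable. First, there is a unique law $\mathbb P^a$ under which particles are born at rate $a_t(x)dxdt$, and
\begin{equation}\label{dens}
\frac{d\mathbb P^a}{d\mathbb Q}=\exp\Big(\lambda|\Lambda|-\int_0^1\!\!\int_\Lambda a_t\,dxdt\Big)\prod_{(x,t)\in X}\frac{a_t(x)}\lambda .
\end{equation}
Second, $\E^a\sum_{(x,t)\in X}H_t(x)=\E^a\iint Ha$ for predictable $H\ge0$. Third, if $H$ is bounded and predictable, its integral against $\widetilde X=X-a\,dxdt$ is a martingale in the upper time limit, with second moment $\E^a\iint H^2a$.

The next statement is a form of the variational formula for Poisson functionals, cf.~\cite{BDM}. Revealing a configuration in random order is also a familiar device in counting \cite{Ra}. We use the convention $0\cdot\log(\,\cdot\,)=0$.

\begin{proposition}\label{VAR}
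Let $a$ be a predictable rate with $a_t\le CW_t$ for some constant $C$. Then
\begin{equation}\label{var}
\log Z\ge\E^a\int_0^1\!\!\int_\Lambda a_t\Big(1+\log\frac{\lambda W_t}{a_t}\Big)dxdt .
\end{equation}
The gas itself is the birth process with rate
\begin{equation}\label{b}
b_t(x)=\lambda\,\E\,[W_1(x)\mid\mathscr F_t],
\end{equation}
and equality holds for $a=b$. Almost surely $b_t\le\lambda W_t$, and $b_t(x)>0$ exactly when $W_t(x)>0$.
\end{proposition}

\begin{proof}
Under $\mathbb P^a$ we have $w(X)>0$ almost surely, and by Eq.(\ref{dens})
$$
\log\frac{d\mathbb P^a}{d\mathbb P}=\log Z-\iint a-\sum_{(x,t)\in X}\log\frac{\lambda W_t(x)}{a_t(x)} .
$$
The summands are bounded below, so the second fact applies. Thus the difference of the two sides of Eq.(\ref{var}) is the relative entropy of $\mathbb P^a$ with respect to $\mathbb P$. It is non--negative, and zero if $\mathbb P^a=\mathbb P$.

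To identify the rate of the gas, set
$$
Z_t(Y)=\sum_{n\ge0}\frac{(\lambda(1-t))^n}{n!}\int_{\Lambda^n}w(Y+x_1+\dots+x_n)\,dx_1\cdots dx_n ,
$$
where $+$ adds a particle. This is positive exactly when $w(Y)>0$. Define $b_t(x)=\lambda Z_t(X_t+x)/Z_t(X_t)$, with $0/0=0$. Since $w(X+x)=w(X)W_1(x)$, this is a version of Eq.(\ref{b}), and it has the stated bound and positivity. We have $\partial_tZ_t(Y)=-\lambda\int Z_t(Y+x)dx$. So $\log Z_t(X_t)$ decreases at rate $\int b_t$ between births, and jumps by $\log(b_t(x)/\lambda)$ at a birth. If $w(X)>0$ this gives
$$
\frac{w(X)}Z=\frac{Z_1(X)}{Z_0(\emptyset)}=e^{-\iint b}\prod_{(x,t)\in X}\frac{b_t(x)}\lambda .
$$
If $w(X)=0$, both sides vanish. By Eq.(\ref{dens}), $\mathbb P=\mathbb P^b$.
\end{proof}

\subsection{The pressure (1): An upper bound}

In this subsection all expectations refer to the gas. By Eq.(\ref{b}), $b_t$ is a martingale with values in $\mathscr B$. By Proposition \ref{VAR},
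$$
\log Z=\int_0^1A(t)\,dt,\qquad A(t):=\E\int_\Lambda b_t\Big(1+\log\frac{\lambda W_t}{b_t}\Big)dx\le\lambda|\Lambda| .
$$
The quadratic term of Eq.(\ref{G}) arises from the following inequality, which has no error term.

\begin{lemma}\label{EXACT}
For $0\le s\le t\le1$,
$$
A(t)\le\E\,\cS(b_s)-\int_s^t\E\ip{b_v}{fb_v}\,dv .
$$
\end{lemma}

\begin{proof}
Fix $x$ and let
$$
M_t=\exp\Big(\int_s^tfb_v(x)\,dv\Big)\prod_{(y,v)\in X:\ s\le v<t}\big(1-f(x,y)\big).
$$
This process is bounded, and $M_t=1-\int_{[s,t)}\int M_v\,f(x,y)\,\widetilde X(dy,dv)$. Hence $\E[M_t\mid\mathscr F_s]=1$.

Suppose that $b_t(x)>0$. Then $W_t(x)>0$, so $b_s(x)$ and $M_t$ are positive. Omitting $x$, we have
$$
\frac{\lambda W_t}{b_sM_t}=\frac{\lambda W_s}{b_s}\,e^{-\int_s^tfb_v\,dv}\le\frac\lambda{b_s}\,e^{-\int_s^tfb_v\,dv}.
$$
Apply $\alpha(1+\log(\gamma/\alpha))\le\gamma$ with $\alpha=b_t$ and $\gamma=b_sM_t$. The result is
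$$
b_t\Big(1+\log\frac{\lambda W_t}{b_t}\Big)\le b_sM_t+b_t\log\frac\lambda{b_s}-b_t\int_s^tfb_v\,dv ,
$$
which also holds when $b_t(x)=0$. Now take expectations. Conditioning on $\mathscr F_s$ turns the first two terms on the right into $b_s(1+\log(\lambda/b_s))$. Conditioning on $\mathscr F_v$ turns $b_t\,fb_v$ into $b_v\,fb_v$. Integration over $x$ completes the proof.
\end{proof}

Next we show that the particles born early already determine the averages of $b_1$. This is a version of the pinning principle \cite{Mo}. The use of pinning, and of kernels with few large eigenvalues, to justify mean--field theory is known for spin systems \cite{BM}, \cite{JKR}.

\begin{lemma}\label{PIN}
Let $g$ be bounded and real, and let $0<s\le1$. Then
$$
\E\ip g{b_1-b_s}^2\le\frac{2\lambda^2}s\|g\|^2,\qquad
\E\Big(\sum_{x\in X_1}g(x)-\ip g{b_s}\Big)^2\le\frac{8\lambda^2}s\|g\|^2 .
$$
\end{lemma}

\begin{proof}
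The Mecke formula for $\mathbb Q$, together with $\lambda w(X+x)=w(X)b_1(x)$, gives
\begin{equation}\label{GNZ}
\E\sum_{(x,t)\in X}H(x,t,X)=\E\int_0^1\!\!\int_\Lambda H\big(x,t,X+(x,t)\big)\,b_1(x)\,dxdt .
\end{equation}
Put $Y=\sum_{x\in X_s}g(x)$ and $D=Y-s\ip g{b_1}$. Adding a point $(x,t)$ with $t<s$ multiplies $b_1$ by $1-f(x,\cdot)$. It therefore changes $D$ by $g(x)+s\,[f(gb_1)](x)$. By Eq.(\ref{GNZ}),
$$
\E\,[YD]=\E\,[s\ip g{b_1}D]+s\,\E\int g^2b_1\,dx+s^2\,\E\ip{gb_1}{f(gb_1)} .
$$
Thus $\E D^2\le(s\lambda+s^2\lambda^2)\|g\|^2\le2s\lambda^2\|g\|^2$.

The variable $Y/s$ is $\mathscr F_s$--measurable. The best $\mathscr F_s$--measurable approximation to $\ip g{b_1}$ in mean square is $\ip g{b_s}$. So $\E\ip g{b_1-b_s}^2\le\E D^2/s^2$, which gives the first claim. The second follows from the first, the bound on $\E D^2$ for $s=1$, and the triangle inequality.
\end{proof}

\begin{proposition}\label{UP}
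Under Eq.(\ref{tau}), $\ \log Z\le\E\,\cG(b_\tau)+4\lambda^2\tau|\Lambda|$.
\end{proposition}

\begin{proof}
Let $\mu_j$ be the non--zero eigenvalues of $f$, with real orthonormal eigenfunctions $e_j$. These are bounded, since $e_j=fe_j/\mu_j$. Put $c_j=\E\ip{e_j}{b_1-b_\tau}^2$. Then $c_j\le2\lambda^2/\tau$ by Lemma \ref{PIN}, and $\sum_jc_j\le\lambda^2|\Lambda|$ by Bessel's inequality. Since $|\mu|\le\tau+\mu^4/\tau^3$,
$$
\sum_j|\mu_j|c_j\le\lambda^2\tau|\Lambda|+\frac{2\lambda^2}{\tau^4}\operatorname{tr}f^4\le3\lambda^2\tau|\Lambda| .
$$
Martingale increments are orthogonal, so for $v\ge\tau$
$$
\E\ip{b_v}{fb_v}=\E\ip{b_\tau}{fb_\tau}+\sum_j\mu_j\,\E\ip{e_j}{b_v-b_\tau}^2\ge\E\ip{b_\tau}{fb_\tau}-3\lambda^2\tau|\Lambda| .
$$
Use $A(t)\le\lambda|\Lambda|$ for $t<\tau$, and Lemma \ref{EXACT} with $s=\tau$ for $t\ge\tau$. This gives
$$
\log Z\le\lambda\tau|\Lambda|+(1-\tau)\,\E\,\cS(b_\tau)-\frac{(1-\tau)^2}2\,\E\ip{b_\tau}{fb_\tau}+\frac32\lambda^2\tau|\Lambda| .
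$$
The claim follows because $\cS(b_\tau)\ge0$, $\ 0\le\ip{b_\tau}{fb_\tau}\le\lambda^2|\Lambda|$ and $(1-\tau)^2\ge1-2\tau$.
\end{proof}

\subsection{The pressure (2): A lower bound}

For the lower bound we build a gas with a prescribed profile by random sequential addition. The rate is raised continually to make up for the room that has been lost.

\begin{proposition}\label{LOW}
Under Eq.(\ref{tau}), $\ \log Z\ge G-4\lambda^2\tau|\Lambda|$.
\end{proposition}

\begin{proof}
Since $\log Z\ge0$ and $G\le\lambda|\Lambda|$, we may assume that $\lambda\tau\le\frac14$. Let $\rho\in\mathscr B$ be a maximizer and put $u=f\rho$, so that $0\le u\le\lambda$. By Eq.(\ref{near}) we may take $\rho=\lambda e^{-u}$ everywhere. Then $G=\int\rho\,(1+\frac12u)\,dx$. Define a rate by
\begin{equation}\label{rate}
a_t=\rho\,W_t\,e^{\min(U_t,\,u+1)},\qquad U_t=\int_0^tfa_s\,ds .
\end{equation}
Between births this is an ordinary differential equation for $U_t$, globally Lipschitz in the supremum norm. So $a$ is well defined and predictable, and $a_t\le BW_t$ with $B=e\lambda$. Expectations below refer to $\mathbb P^a$.

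A birth at $y$ multiplies $a_t(x)$ by $1-f(x,y)$. Between births, $a_t$ grows at rate $a_t\,fa_t$ until $U_t$ reaches $u+1$. Therefore $a_t=\rho+N_t-D_t$, where
$$
N_t(x)=-\int_{[0,t)}\int_\Lambda a_s(x)f(x,y)\,\widetilde X(dy,ds),\qquad
D_t=\int_0^ta_s\,(fa_s)\,\mathbf 1_{\{U_s\ge u+1\}}\,ds .
$$
Since $D_t\ge0$ and $f\ge0$, we have $fa_t\le u+fN_t$. Hence
\begin{equation}\label{UK}
U_t\le tu+K,\qquad K:=\int_0^1|fN_s|\,ds .
\end{equation}

Let $f_2(x,y)=\int f(x,z)f(z,y)dz$. The martingale $fN_t(x)$ has integrand $-\int f(x,z)a_s(z)f(z,y)dz$, which is at most $Bf_2(x,y)$ in absolute value. So $\E(fN_t(x))^2\le B^3\int f_2(x,y)^2dy$, and
\begin{equation}\label{K2}
\int_\Lambda\E K^2\,dx\le B^3\operatorname{tr}f^4\le B^3\tau^5|\Lambda| .
\end{equation}
By Eq.(\ref{UK}), $D_t(x)$ vanishes unless $K(x)\ge1$, and in any case $D_t\le B^2$. Thus $\E a_t\ge\rho-B^2\,\E K^2$.

Where $a_t>0$, Eqs.(\ref{rate}) and (\ref{UK}) give
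$$
\log\frac{\lambda W_t}{a_t}\ge u-U_t\ge(1-t)u-K .
$$
Insert this in Eq.(\ref{var}), and use Eq.(\ref{K2}) and the Cauchy--Schwarz inequality:
\begin{align*}
\log Z&\ge\int_0^1\!\!\int_\Lambda(\E a_t)\big(1+(1-t)u\big)\,dxdt-B\int_\Lambda\E K\,dx\\
&\ge G-\big[\,2\lambda(B\tau)^5+(B\tau)^{5/2}\big]\,|\Lambda| .
\end{align*}
As $\lambda\tau\le\frac14$, the bracket is at most $(2e^5/256+e^{5/2}/8)\lambda^2\tau<3\lambda^2\tau$.
\end{proof}

\begin{theorem}\label{MAIN}
Assume Eq.(\ref{tau}). Then
\begin{equation}\label{main}
|\log Z-G|\le4\lambda^2\tau\,|\Lambda| .
\end{equation}
Moreover, the Gibbs configuration $X_1$ can be coupled with a random profile $\varrho\in\mathscr B$ such that
\begin{equation}\label{prof}
\E\,[G-\cG(\varrho)]\le8\lambda^2\tau|\Lambda|,\qquad\E\,\|\varrho-\lambda e^{-f\varrho}\|^2\le64\lambda^4\tau|\Lambda| ,
\end{equation}
and, for every bounded function $g$, real or complex,
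\begin{equation}\label{track}
\E\,\Big|\sum_{x\in X_1}g(x)-\int_\Lambda g\varrho\,dx\Big|^2\le\frac{8\lambda^2}\tau\|g\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\varrho=b_\tau$. Propositions \ref{UP} and \ref{LOW} give Eq.(\ref{main}) and the first part of Eq.(\ref{prof}). The second part follows by Eq.(\ref{near}). Eq.(\ref{track}) is Lemma \ref{PIN}, applied to the real and imaginary parts of $g$.
\end{proof}

The dimension enters only now, through the sharp form of Young's inequality. It was used in a similar way, for convex bodies, in \cite{ABV}.

\begin{corollary}\label{DIM}
For every $d$, every $f$ satisfying Eq.(\ref{norm}) and every region $\Lambda$, Theorem \ref{MAIN} holds with
$$
\tau=e^{-d/20}.
$$
\end{corollary}

\begin{proof}
We have $\operatorname{tr}f^4\le|\Lambda|\int_{\R^d}(f\star f)^2$. On the torus this is an equality, because $L>4R$. The theorem of Beckner \cite{Be} and Brascamp--Lieb \cite{BL} gives
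$$
\|f\star f\|_{L^2(\R^d)}\le\Big(\frac{16}{27}\Big)^{d/4}\|f\|_{L^{4/3}(\R^d)}^2 .
$$
By Eq.(\ref{norm}), $\|f\|_{L^{4/3}}\le1$. Finally, $(16/27)^{1/2}<e^{-1/4}$.
\end{proof}

\noindent{\bf Remark} \hspace{2pt}
To see what Eq.(\ref{track}) means, take $g=f_2(x,\cdot)$ and average over $x$. The particle density smoothed by $f_2$ then differs from $f^2\varrho$ by at most $8\lambda^2\tau^4$ in mean square. So the profile is visible in a single sample of the gas.

\vspace{2mm}
\noindent{\bf Remark} \hspace{2pt}
Boundary conditions and repulsive external fields multiply $dx$ by a weight in $[0,1]$, and the corollary is unchanged. It also covers mixtures and rotating particles. There $\Lambda$ is the product of a region with a probability space of types, and each pair of types has a Mayer function of integral at most one. Young's inequality is applied to each half of the cycle in Eq.(\ref{tau}).

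\vspace{2mm}
\noindent{\bf Remark} \hspace{2pt}
Some restriction on $\lambda$ is needed. Let $f$ be the indicator of $[-\frac12,\frac12]^d$. A cell of side $\frac12$ holds at most one particle, so the pressure is at most $2^d\log(1+\lambda)$. But profiles carried by cubes of side $1/2d$, separated by gaps of width $\frac12$, give $\cG$ a value of at least $2^de^{-1}p_0(\lambda(2d)^{-d})$ per unit volume. At $\lambda=(2d)^{2d}$ the second quantity exceeds the first by a factor of order $d\log d$.

\subsection{The transition point}

From now on $f$ has finite range and $\tau=e^{-d/20}$. Both $\log Z$ and $G$ increase with $\Lambda$, are subadditive over disjoint regions, and are at most $\lambda|\Lambda|$. So the limits
$$
p(\lambda)=\lim|\Lambda|^{-1}\log Z,\qquad P(\lambda)=\lim|\Lambda|^{-1}G
$$
exist along cubes. Tori give the same limits, since deleting a layer of width $R$ turns a torus into a cube. By Corollary \ref{DIM},
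\begin{equation}\label{pP}
|p(\lambda)-P(\lambda)|\le4\lambda^2e^{-d/20}.
\end{equation}
Restriction to large cubes shows that $P$ is at least the value of $\cG$ per unit volume on any periodic profile.

Let $h(\eta)=(1+\eta)\log(1+\eta)-\eta\ge0$. On the torus, Eq.(\ref{p0}) gives
\begin{equation}\label{Phi}
\cG\big(\theta(1+\eta)\big)=p_0L^d-\theta\,\Phi_\theta(\eta),\qquad\Phi_\theta(\eta):=\int h(\eta)\,dx+\frac\theta2\int\eta\,(f\star\eta)\,dx .
\end{equation}
When $\int\eta=0$, the quantity $L^{-d}\Phi_\theta(\eta)$ is the excess free energy of \cite{CP}, with interaction $f$ and coupling $\theta$. The transition point $\tT^{[L]}$ of that paper is the largest $\theta$ for which it is non--negative for all such bounded $\eta\ge-1$.

\vspace{2mm}
\noindent{\bf Definition} \hspace{2pt}
Let $\tT\le\infty$ be the supremum of those $\theta$ for which $\Phi_\theta(\eta)\ge0$ for all bounded, compactly supported $\eta\ge-1$ on $\R^d$.

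\begin{proposition}\label{TT}
If $\theta\le\tT$, then $\Phi_\theta\ge0$ on every torus and $P=p_0$. If $\theta>\tT$, then $P>p_0$. Moreover $\tT^{[L]}\to\tT$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Since $\Phi_\theta$ is affine in $\theta$ and $\Phi_0\ge0$, the inequality in the definition holds for all finite $\theta\le\tT$. Given $\eta$ on a torus, extend it periodically and cut it off outside a large cube. Dividing by the volume of the cube, we find in the limit that $\Phi_\theta(\eta)\ge0$. Hence $P=p_0$, and $\tT^{[L]}\ge\tT$.

If $\theta>\tT$, take a compactly supported $\eta$ with $\Phi_\theta(\eta)<0$. Repeating it with a large period shows that $P>p_0$. On a large torus, divide $1+\eta$ by its mean. This changes $\eta$ uniformly by $O(L^{-d})$, and hence changes $\Phi_\theta$ by $o(1)$. So $\tT^{[L]}<\theta$ for large $L$.
\end{proof}

The {\it structure factor} of the gas on $\T$ is $I(k)=L^{-d}\,\E\,|\sum_{x\in X_1}e^{ik\cdot x}|^2$, for non--zero $k\in(2\pi/L)\mathbb Z^d$. For an ideal gas it equals the density.

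\begin{theorem}\label{PHASE}
Consider the gas on $\T$.

\noindent{\rm(a)} If $\theta<\tT$, then the profile of Theorem \ref{MAIN} satisfies
$$
L^{-d}\,\E\int h\Big(\frac\varrho\theta-1\Big)dx\le\frac{8\lambda^2e^{-d/20}}{\theta\,(1-\theta/\tT)} .
$$
{\rm(b)} Suppose that $P-p_0>\kappa\ge32\lambda^2e^{-d/25}$. Then for all large $L$ there is a set $\mathscr K$ of non--zero wave vectors with
$$
\#\mathscr K\le16\lambda^8\kappa^{-4}e^{-d/4}L^d,\qquad\sum_{k\in\mathscr K}I(k)\ge\frac\kappa4L^d .
$$
In particular, $\max_kI(k)\ge\kappa^5e^{d/4}/(64\lambda^8)$.
\end{theorem}

\begin{proof}
By Proposition \ref{TT}, on the torus
\begin{equation}\label{coer}
\ip\eta{f\eta}\ge-\frac2{\tT}\int h(\eta)\,dx .
\end{equation}
So $\Phi_\theta(\eta)\ge(1-\theta/\tT)\int h(\eta)$, and (a) follows from Eqs.(\ref{prof}) and (\ref{Phi}).

For (b), take $L$ so large that $G\ge(p_0+\kappa)L^d$. Let $\mathscr K=\{k:\hat f(k)<-\kappa/2\lambda^2\}$. The bound on its size follows from $\sum_k\hat f(k)^4\le\tau^5L^d$. Let $\varrho_k=L^{-d/2}\int e^{ik\cdot x}\varrho\,dx$. By Jensen's inequality, and since $\theta$ is the best constant profile,
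$$
\cG(\varrho)\le p_0L^d-\frac12\sum_{k\ne0}\hat f(k)|\varrho_k|^2 .
$$
As $8\lambda^2\tau\le\kappa/4$, Eq.(\ref{prof}) yields $-\sum_{k\ne0}\hat f(k)\,\E|\varrho_k|^2\ge\frac32\kappa L^d$. The terms outside $\mathscr K$ contribute at most $\frac12\kappa L^d$, because $\sum|\varrho_k|^2\le\lambda^2L^d$. Hence $\sum_{\mathscr K}\E|\varrho_k|^2\ge\kappa L^d$.

Now replace $\varrho$ by the particles. By Eq.(\ref{track}), the mean square error summed over $\mathscr K$ is at most
$$
8\lambda^2\tau^{-1}\,\#\mathscr K\le128\,\kappa\,(\lambda^2\tau^{4/5}/\kappa)^5L^d\le\tfrac14\kappa L^d .
$$
The triangle inequality finishes the proof.
\end{proof}

Since Lemma \ref{EXACT} has no error term, $\tT$ also constrains the gas in low dimension and at arbitrarily large activity.

\begin{proposition}
Let $\bar\rho$ be the density of the gas on $\T$. For all $d$ and $\lambda$,
$$
\log\frac\lambda{\bar\rho}\ge\frac{\bar\rho}{1+2\bar\rho/\tT} .
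$$
\end{proposition}

\begin{proof}
By Eq.(\ref{GNZ}) and translation invariance, $b_0=\E b_v=\bar\rho$ for all $v$. Put $m=\log(\lambda/\bar\rho)$ and $\eta=b_v/\bar\rho-1$. Then $\E\eta=0$ and $\log(1+\eta)\le m$, so $\E h(\eta)\le m$. By Eq.(\ref{coer}), $\E\ip{b_v}{fb_v}\ge\bar\rho^2(1-2m/\tT)L^d$. Since $b_1=\lambda W_1$, we have $A(1)=\bar\rho L^d$. Lemma \ref{EXACT} with $s=0$ and $t=1$ now reads
$$
\bar\rho\le\bar\rho\,(1+m)-\bar\rho^2(1-2m/\tT),
$$
which is the claim.
\end{proof}

\section{The large dimension limit}

We now consider a Mayer function $f_d$ in each of a sequence of dimensions, and attach the index $d$ to $p$, $P$ and $r$. No relation between the $f_d$ is assumed unless one is stated.

\subsection{The limit of the pressures}

We need bounds on the functional that do not depend on $d$. Part (b) below is the second variation argument of \cite{GP} with an explicit remainder.

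\begin{lemma}\label{BDS}
{\rm(a)} If $\theta r\le2h(e^\theta-1)/(e^\theta-1)^2$, then $P=p_0$. The condition holds if $\lambda r\le1$. It also holds for $\theta=0.7$ and any $r$, and for $\theta=1.9$ and $r\le0.22$.

\noindent{\rm(b)} If $\theta r>1$, then $P-p_0\ge\frac18\,\theta\min(\theta r-1,1)^2$.
\end{lemma}

\begin{proof}
(a) A maximizer in $\mathscr B$ on the torus has the form $\theta(1+\eta)$ with $\eta\le e^\theta-1$. The function
$$
\frac{h(\eta)}{\eta^2}=\int_0^1\frac{1-s}{1+s\eta}\,ds
$$
is decreasing, and $\ip\eta{f\eta}\ge-r\|\eta\|^2$. So the condition gives $\Phi_\theta(\eta)\ge0$. By the same formula, the right side of the condition is at least $e^{-\theta}$, which covers $\lambda r\le1$. It exceeds $0.76$ at $\theta=0.7$, and $0.43$ at $\theta=1.9$.

(b) Choose $k$ with $\hat f(k)=-r$, and let $\eta=2\alpha\cos(k\cdot x)$ with $0<\alpha\le\frac12$. In the series $h(\eta)=\sum_{n\ge2}(-\eta)^n/n(n-1)$ the odd terms have mean zero. So the mean of $h(\eta)$ is at most $\alpha^2+6(\log2-\frac12)\alpha^4\le\alpha^2+2\alpha^4$. The mean of $\eta\,(f\star\eta)$ is $-2r\alpha^2$. Thus
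$$
P-p_0\ge\theta\,[(\theta r-1)\alpha^2-2\alpha^4].
$$
Take $\alpha^2=\frac14\min(\theta r-1,1)$.
\end{proof}

The functions $p_d$ are convex in $\log\lambda$ and lie between $0$ and $\lambda$, so they have limit points. The next theorem carries the criterion of \cite{GP} and \cite{CP} over from the functional to the gas. A similar criterion, based on the potential itself, was proposed for soft particles in \cite{LLWL}.

\begin{theorem}\label{CRIT}
The pressures $p_d(\lambda)$ converge to $p_0(\lambda)$ for every $\lambda$ if and only if $r_d\to0$. More precisely:

\noindent{\rm(a)} If $\lambda\le1/r_d$, then $|p_d(\lambda)-p_0(\lambda)|\le4\lambda^2e^{-d/20}$.

\noindent{\rm(b)} Suppose that $r_d\to r>0$. For each $\lambda$ with $\theta>1/r$,
$$
\liminf_{d\to\infty}\,p_d(\lambda)\ge p_0(\lambda)+\tfrac18\,\theta\min(\theta r-1,1)^2 .
$$
For such $\lambda$ there is a $c>0$ for which $\max_kI(k)\ge c\,e^{d/4}$, once $d$ and then $L$ are large. Every limit point of $(p_d)$ fails to be analytic at some $\lambda$ with $0.7\le\theta\le1/r$.
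\end{theorem}

\begin{proof}
The bounds on the pressure follow from Eq.(\ref{pP}) and Lemma \ref{BDS}. They give the equivalence on passing to subsequences. The bound on $I(k)$ is Theorem \ref{PHASE}(b).

By Lemma \ref{BDS}(a) and Proposition \ref{TT}, a limit point equals $p_0$ for $\theta\le0.7$. It exceeds $p_0$ for $\theta>1/r$. Since $p_0$ is analytic, the limit point cannot be analytic at the right end of the largest interval $[1,\lambda]$ on which the two agree.
\end{proof}

\subsection{Fluid Behavior}

Isotropic potentials do not freeze at bounded density. The estimate on $r$ below is the one behind the high--dimensional Kirkwood instability of \cite{FP}. For hard spheres, analyticity in this range is known from \cite{GJ}.

\begin{proposition}
If each $f_d$ is radial, then $p_d(\lambda)-p_0(\lambda)\to0$ uniformly for $1\le\lambda\le e^{d/41}$.
\end{proposition}

\begin{proof}
Let $\nu=d/2-1\ge1$. The transform $\hat f_d(k)$ is an average of values of $\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$. The Bessel function $J_\nu$ is positive on $(0,\nu]$, and $|J_\nu|\le1$. Hence
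$$
r_d\le\Gamma(\nu+1)(2/\nu)^\nu\le e\sqrt\nu\,(2/e)^\nu .
$$
This is less than $e^{-d/41}$ for large $d$, so Theorem \ref{CRIT}(a) applies.
\end{proof}

For hard translates of a convex body $C$, the function $\hat f$ is the characteristic function of a uniform point in the symmetric body $C-C$. The number $r$ is unchanged by linear maps, so it can be computed at any scale. Put
$$
r_\infty=-\min_t\frac{\sin t}t=0.21723\ldots,\qquad1/r_\infty=4.603\ldots
$$

\begin{proposition}\label{CONV}
{\rm(a)} Every hard convex body has $r\le r_\infty$ and $\tT\ge1.9$.

\noindent{\rm(b)} Hard $\ell_q$ balls with $1\le q\le2$ have $r_d\le2/\sqrt d$. Hence $p_d\to p_0$ at every activity.
\end{proposition}

\begin{proof}
By Brunn's theorem, each one--dimensional marginal of a symmetric convex body is even and unimodal. It is therefore a mixture of uniform laws on symmetric intervals. So for each $k$, the function $t\mapsto\hat f(tk)$ is an average of functions $\sin(st)/st$. With Lemma \ref{BDS}(a) this proves (a). It also shows that
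\begin{equation}\label{lip}
|\hat f(tk)-\hat f(k)|\le2\,|\log t|\qquad(t>0).
\end{equation}

For (b), let $\xi$ be uniform in the unit ball of $\ell_q^d$. Let $S>0$ be independent of $\xi$, with $S^q$ a Gamma variable of shape $d/q+1$. Then $S\xi$ has density proportional to $\prod_ie^{-|x_i|^q}$. Its characteristic function is non--negative, because for $q\le2$ the function $e^{-|t|^q}$ is the transform of a stable law. Also
$$
\operatorname{Var}(\log S)=q^{-2}\sum_{j\ge1}(d/q+j)^{-2}\le1/d .
$$
Apply Eq.(\ref{lip}) with $t=Se^{-\E\log S}$ and take expectations. This gives $\hat f\ge-2/\sqrt d$.
\end{proof}

\subsection{Freezing Behavior}

For $2<q<\infty$, let $\varphi_q$ be the characteristic function of the density proportional to $e^{-|t|^q/q}$. Let $\varphi_\infty(k)=\sin k/k$, and put $r_q=-\inf\varphi_q$. Then $r_q>0$. Indeed, for finite $q$, if $\varphi_q\ge0$ then $e^{-|t|^q/q}$ is itself a characteristic function. It equals $1+o(t^2)$ near zero, so it would have to be constant. The threshold $q=2$ also appears in the dense lattice packings of \cite{EOR}.

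\begin{theorem}\label{LQ}
Hard $\ell_q$ balls freeze at bounded density, in the sense of Theorem \ref{CRIT}, if and only if $q>2$. For $2<q\le\infty$, every limit point of $(p_d)$ has a singularity with $1.9\le\theta\le1/r_q$. Moreover,
\begin{equation}\label{power}
\liminf_{d\to\infty}\,p_d(\lambda)\ge\lambda^{2r_q/(1+r_q)-o(1)}\qquad(\lambda\to\infty).
\end{equation}
\end{theorem}

The fluid pressure $p_0$ grows only like $\frac12\log^2\lambda$. For cubes the exponent in Eq.(\ref{power}) is $0.356\ldots$

\begin{proof}
The case $q\le2$ is Proposition \ref{CONV}. Let $q>2$, and use coordinates in which the excluded ball has radius $d^{1/q}$. For fixed $n$ and finite $q$, the first $n$ coordinates of a uniform point in this ball have density proportional to $(1-\sum_i|t_i|^q/d)_+^{(d-n)/q}$. As $d\to\infty$ they converge in total variation to independent variables $T_i$ with characteristic function $\varphi_q$. For $q=\infty$ this holds exactly. So $\liminf r_d\ge r_q$. Theorem \ref{CRIT}(b), applied along subsequences, and Proposition \ref{CONV}(a) then give the singularity.

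For Eq.(\ref{power}), write $r=r_q$ and choose $k$ with $\varphi_q(k)=-r$. Consider the periodic profile
$$
\rho(x)=\lambda\,\mathbf 1_{\{\zeta(x)>t\}},\qquad\zeta(x)=\sqrt{2/n}\,\sum_{i=1}^n\cos kx_i .
$$
Let $x$ be uniform over a period cell. As $d\to\infty$, the value of $\cG$ per unit volume tends to
$$
\lambda\Pr\big(\zeta(x)>t\big)-\tfrac12\lambda^2\Pr\big(\zeta(x)>t,\ \zeta(x+T)>t\big).
$$
As $n\to\infty$, the pair $(\zeta(x),\zeta(x+T))$ converges in law to a pair of standard Gaussians with correlation $-r$. Their sum has variance $2(1-r)$, so it exceeds $2t>0$ with probability at most $e^{-t^2/(1-r)}$. Let $\Psi(t)=e^{-t^2(1+o(1))/2}$ be the Gaussian tail. By Eq.(\ref{pP}),
$$
\liminf_{d\to\infty}\,p_d(\lambda)\ge\lambda\Psi(t)-\tfrac12\lambda^2e^{-t^2/(1-r)} .
$$
Fix $\delta>0$ and take $t^2=2(1+\delta)\frac{1-r}{1+r}\log\lambda$. The second term is then $\lambda^{-\delta+o(1)}$ times the first, and the first is $\lambda^{1-(1+\delta)(1-r)/(1+r)+o(1)}$. Let $\delta\to0$.
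\end{proof}

For product interactions there is no need for subsequences, and the freezing point of the gas is identified with that of the functional.

\begin{theorem}\label{PROD}
Let $f$ be a Mayer function on $\R^m$. For $d=nm$ let $f_d(x_1,\dots,x_n)=\prod_if(x_i)$. Then $p_d$ converges to a limit $p_\infty$, and $\tT(f_d)$ decreases to a limit $\theta_\infty\le1/r(f)$. We have
$$
p_\infty=p_0\quad\text{for }\theta\le\theta_\infty,\qquad p_\infty>p_0\quad\text{for }\theta>\theta_\infty .
$$
If $\theta_\infty$ is finite, $p_\infty$ is not analytic there. For $\theta>\theta_\infty$, the structure factor has a peak of height at least $c\,e^{d/4}$, as in Theorem \ref{CRIT}. In particular:

\noindent{\rm(a)} For parallel hard cubes, $1.9\le\theta_\infty\le\theta^\sharp=4.603\ldots$

\noindent{\rm(b)} If $f$ is radial, $m\ge2$ and $r(f)>0$, then $\theta_\infty<\theta^\sharp$. This includes hard polydiscs.
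\end{theorem}

\begin{proof}
A periodic profile on $\R^d$ can be regarded as a profile on $\R^{d+m}$, with the same value of $\cG$ per unit volume. So $P_d$ increases with $d$. It is bounded by $\lambda$, and by Eq.(\ref{pP}) its limit is also the limit of $p_d$. By Proposition \ref{TT}, the points $\tT(f_d)$ decrease, and $p_\infty=p_0$ exactly when $\theta\le\tT(f_d)$ for all $d$. Non--analyticity follows as in Theorem \ref{CRIT}, and the peak comes from Theorem \ref{PHASE}(b).

Since $|\hat f|\le\hat f(0)=1$, we have $r(f_d)=r(f)$. So $\theta^\sharp$ does not depend on $d$, and $\theta_\infty\le\theta^\sharp$ by Lemma \ref{BDS}(b). Together with Proposition \ref{CONV}(a) this proves (a).

For (b) we use the three--wave argument of \cite{CP}. Choose $k_1,k_2,k_3\in\R^m$ of equal length, with $\hat f(k_j)=-r$ and $k_1+k_2+k_3=0$. The function $\eta=2\alpha\sum_j\cos(k_j\cdot x)$ is periodic, and the mean of $\eta^3$ is $12\alpha^3$. At $\theta=\theta^\sharp$ the quadratic terms of $\Phi_\theta(\eta)$ cancel, which leaves $-2\alpha^3+O(\alpha^4)$ per unit volume. Hence $P_m>p_0$ at $\theta^\sharp$, and so $\theta_\infty\le\tT(f)<\theta^\sharp$.
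\end{proof}

\noindent{\bf Remark} \hspace{2pt}
By Proposition \ref{TT}, $\theta_\infty=\lim_d\lim_L\tT^{[L]}$. Thus the limit of the McKean--Vlasov transition points is the density at which these hard particles freeze. For cubes, Kirkpatrick's value $\theta_\infty=\theta^\sharp$ is now equivalent to a statement about the functional alone: $\Phi_{\theta^\sharp}\ge0$ in every dimension. We have not proved this inequality.

\end{document}
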